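\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\title{On the irreducible effect of gravity in Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the fields measured by an observer, gravity produces a polarization and a magnetization in the homogeneous Maxwell equations. Hwang and Noh argued that no observer can avoid these terms. We determine how small they can be made, allowing every observer and every coordinate system, with no weak-field assumption and no limit on the Lorentz factor. They vanish only in flat spacetime. They can nevertheless be made {\it arbitrarily small} throughout a fixed curved region. Locally on an open dense set, this happens if and only if the metric is a Kundt metric with flat wave fronts; in vacuum, if and only if all scalar curvature invariants vanish. In a small region of radius $L$ their least relative size lies, to leading order, between $\kappa L^2/12$ and $2\kappa L^2$, where $\kappa$ is the smallest norm of the Riemann tensor on a null hyperplane. The underlying lower bound on the metric has an optimal constant. In Schwarzschild spacetime the least possible deviation from the Minkowski metric is $ML^2/(3r^3)$ to leading order.
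\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The comparison of a gravitational field with an optical medium is almost as old as general relativity \cite{Gordon}. In its standard form, due to Plebanski \cite{Plebanski}, the electric and magnetic (EM) fields are read off the components of $F_{ab}$ and its dual. The same variables are common in studies of gravitational wave detectors \cite{Berlin}. The resulting medium depends on the coordinates \cite{Fathi, Gibbons}, and the fields actually measured have been worked out for particular observers and detectors \cite{Ratzinger, Carneiro}.

Hwang and Noh \cite{HN-medium, HN-curved} objected that no observer measures Plebanski's fields. With the measured fields, gravity also enters the homogeneous equations, where a material would not. Their argument compares six conditions with the three free components of a four-velocity, and inspects the linearized relations under gauge conditions. It sets no lower limit on the size of the modification. Since the Lorentz group is not compact, a term which can never be removed may still be made smaller than any prescribed tolerance.

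Here we minimize the modification over all observers and coordinates, and obtain three results. (i) It is equivalent in size, within a factor of two, to the deviation of the metric from the Minkowski form. (ii) In a small region its minimum is governed by the Riemann tensor restricted to null hyperplanes. The bounds are explicit, and the one for the metric is sharp. (iii) Its infimum is zero essentially only for Kundt's plane-fronted metrics \cite{Kundt}. Thus the modification has a positive lower limit in every region of a Kerr black hole, but not in a bounded region of a plane wave.

Several parts of the argument have precedents. Boost limits of Kundt metrics are known \cite{Hervik}, as is the fact that frame components of the curvature can be made small when all scalar invariants vanish \cite{Pelavas}. The easy half of (iii) uses the same boost. Zeghib and Mounoud obtained null geodesic foliations from divergent sequences of approximate isometries of compact manifolds, assuming $C^2$ convergence of the metrics \cite{Zeghib, Mounoud}. The idea of taking limits of graphs comes from that subject \cite{DAmbra}. Those results require control of the curvature, whereas a small polarization controls {\it no derivative} of the metric. Problems without derivative control have been studied for maps of flat spacetime \cite{Gurov} and in Riemannian geometry \cite{Milnor, Lewicka, Maor}. In the Riemannian case the infimum vanishes only for flat metrics, and small balls detect the whole Riemann tensor. Both statements fail in spacetime. To our knowledge the bounds in (ii) and the necessity in (iii) are new.

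Section \ref{sec:generic} defines the size of the modification and proves (i). Section \ref{sec:main} proves (ii) and (iii) and gives examples. We discuss the results in Sec.\ \ref{sec:Discussion}. Two geometric constructions are given in Appendices \ref{sec:null} and \ref{sec:foliation}. The metric is smooth with signature $(-+++)$, and $G = c = 1$. Single bars denote the Euclidean norm of a set of components, and double bars the associated operator norm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic frame}
\label{sec:generic}

Take any chart $X^a = (T, X^i)$ and any unit timelike field $u^a$, and write $g_{ab} \equiv \eta_{ab} + h_{ab}$ exactly. The measured fields are defined by
\bea
   F_{ab} = u_a E_b - u_b E_a - \eta_{abcd} u^c B^d,
   \label{F}
\eea
with $E_a u^a = 0 = B_a u^a$ and $\eta_{0123} = - \sqrt{-g}$. Plebanski's fields are $\hat E_i \equiv F_{i0}$ and $\hat {\bf B} \equiv (F_{23}, F_{31}, F_{12})$. As in \cite{HN-medium, HN-curved}, we treat $E_i$ and $B_i$ as Euclidean vectors. The homogeneous equations are then
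\bea
   & & \nabla \cdot ({\bf B} + {\bf P}) = 0,
   \nonumber \\
   & & ({\bf B} + {\bf P})_{,0} + \nabla \times ({\bf E} - {\bf M}) = 0,
\eea
where ${\bf P} \equiv \hat {\bf B} - {\bf B}$ and ${\bf M} \equiv {\bf E} - \hat {\bf E}$ are the ${\bf P}_{\rm B}$ and ${\bf M}_{\rm B}$ of those papers.

At each point let $\chi \le \infty$ be the smallest number such that
\bea
   |{\bf P}|^2 + |{\bf M}|^2 \le \chi^2 \left( |{\bf E}|^2 + |{\bf B}|^2 \right)
\eea
for all $F_{ab}$. For an open region ${\cal U}$ we define
\bea
   \chi_* ({\cal U}) \equiv \inf_{X, u} \, \sup_{\cal U} \chi, \quad
   \Delta ({\cal U}) \equiv \inf_{X} \, \sup_{\cal U} \| h \|,
\eea
where the infima run over all charts and observer fields on ${\cal U}$. Both numbers depend only on the geometry of the region.

We first show that a small $\chi$ forces a small $h$. Set $w^i \equiv u^i$ and $v_i \equiv u_i$. From $E_i = F_{ib} u^b$ we have, exactly,
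\bea
   {\bf M} = (u^0 - 1) \hat {\bf E} + {\bf w} \times \hat {\bf B}.
   \label{M}
\eea
Suppose $\chi < 1/2$. Since $|(\hat {\bf E}, \hat {\bf B})| \ge (1 - \chi) |({\bf E}, {\bf B})|$, both $|u^0 - 1|$ and $|{\bf w}|$ are at most $\chi/(1 - \chi) < 1$. Hence $(u, \partial_i)$ is a positively oriented basis, and $q_{ij} \equiv g_{ij} + v_i v_j$ is positive definite. In this basis Eq.\ (\ref{F}) gives
\bea
   {\bf P} = {\bf v} \times {\bf E} + (S - 1) {\bf B}, \quad
   S \equiv \sqrt{\det q} \; q^{-1}.
   \label{P}
\eea
As ${\bf E}$ and ${\bf B}$ are arbitrary, $|{\bf v}| \le \chi$ and $\| S - 1 \| \le \chi$. Thus $q = (\det S) S^{-1} = 1 + O(\chi)$. The metric components in this basis are $-1$, $v_i$ and $q_{ij} - v_i v_j$, and the basis differs from the coordinate basis by $O(\chi)$. Therefore $h = O(\chi)$, with an absolute constant. In particular, $\chi = 0$ on a region implies that the region is flat. This is the statement of \cite{HN-medium, HN-curved} in exact form.

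We may now expand Eqs.\ (\ref{M}) and (\ref{P}). To first order,
\bea
   & & {\bf M} = \tfrac{1}{2} h_{00} {\bf E} + {\bf w} \times {\bf B}, \quad
       v_i - w_i = h_{0i},
   \nonumber \\
   & & P_i = ({\bf v} \times {\bf E})_i + \tfrac{1}{2} h_{kk} B_i - h_{ij} B_j.
   \label{PM-linear}
\eea
Any four-vector with $|e| = 1$ can be rotated to $e = (\alpha, 0, 0, \beta)$. Consider the two unit fields $({\bf E}, {\bf B}) = (\alpha {\bf e}_1, \beta {\bf e}_2)$ and $(\alpha {\bf e}_2, - \beta {\bf e}_1)$. Their values of ${\bf E} \cdot {\bf M} + {\bf B} \cdot {\bf P}$ add up to
\bea
   \alpha^2 h_{00} + 2 \alpha \beta h_{03} + \beta^2 h_{33} = h(e,e),
\eea
so $\| h \| \le 2 \chi + O(\chi^2)$. Conversely, given a chart with small $h$, choose $w_i = - h_{0i}/2$. The diagonal blocks in Eq.\ (\ref{PM-linear}) have norm at most $3 \| h \|/2$, and the mixing blocks at most $\| h \|/2$. Consequently
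\bea
   \Delta \le 2 \chi_* + O(\chi_*^2), \quad
   \chi_* \le 2 \Delta + O(\Delta^2),
   \label{equivalence}
\eea
each inequality holding when its right side is small. In particular, $\chi_* = 0$ if and only if $\Delta = 0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reducing the effect of gravitation}
\label{sec:main}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{By a boost}

Locally every metric can be written as
\bea
   ds^2 = \gamma_{AB} dy^A dy^B
       - 2 d \zeta \left( d \xi + W_A dy^A + H d \zeta \right),
   \label{null-metric}
\eea
with $A, B = 1, 2$ and coefficients depending on all four coordinates, see Appendix \ref{sec:null}. For a constant $b$, introduce the chart
\bea
   T = {\xi/b + b \zeta \over \sqrt{2}}, \quad
   X^3 = {\xi/b - b \zeta \over \sqrt{2}}, \quad
   X^A = y^A.
   \label{boost}
\eea
Then $W_A$ and $H$ enter $h_{ab}$ divided by $b$ and $b^2$, respectively. Letting $b \rightarrow \infty$ on a region with compact closure in the coordinate patch, we find
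\bea
   \Delta ({\cal U}) \le \sup_{\cal U} \| \gamma_{AB} - \delta_{AB} \|.
   \label{upper}
\eea
The best charts may therefore be related to a given one by unbounded boosts. A lower bound cannot be obtained from infinitesimal gauge transformations alone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Exchange of the time coordinates}
\label{sec:exchange}

Let $x^a = (t, x^i)$ be fixed reference coordinates and $X^a = (T, X^i)$ an arbitrary chart. We exchange the two times and set
\bea
   z \equiv (t, X^i), \quad Y \equiv (T, x^i).
\eea
Identically,
\bea
   |dY|^2 - |dz|^2 = \eta(dx, dx) - \eta(dX, dX).
   \label{identity}
\eea
Thus $x \mapsto X$ is a Lorentz transformation when $z \mapsto Y$ is an {\it orthogonal} one. For linear maps this is the Potapov-Ginzburg transform \cite{Azizov}. It replaces the Lorentz group by the compact group $O(4)$.

Suppose $Y = Qz$ with $Q \in O(4)$. Then $x = Az$ and $X = A'z$ for two matrices with $A^{\rm T} \eta A = A'^{\rm T} \eta A'$. By rotating $x^i$ and choosing the sign of $T$, we make the first column of $Q$ equal to $(\cos\theta, 0, 0, \sin\theta)$, with $0 \le \theta \le \pi/2$. An orthogonal change of $X^i$ fixes the other columns, giving $x^A = X^A$ and
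\bea
   T = t \cos\theta - X^3 \sin\theta, \quad
   x^3 = t \sin\theta + X^3 \cos\theta.
   \label{normal-form}
\eea
For $\theta < \pi/2$ this is a boost with velocity $\sin\theta$. At $\theta = \pi/2$ the boost is infinite, and $A$ and $A'$ have rank three.

We call $e' = A'z$ a {\it partner} of $e = Az$, and put $\sigma \equiv \cos\theta/(1 + \sin\theta) \le 1$. Equation (\ref{normal-form}) has three consequences.

(a) A vector $e = (t, x^1, x^2, t)$ in the null hyperplane $t = x^3$ has the partner $(\sigma t, x^1, x^2, \sigma t)$. Thus $|e'| \le |e|$.

(b) A vector $e$ in the hyperplane $t = x^3 \sin\theta$ has a partner with $T = 0$ and $X^3 = x^3 \cos\theta$. Thus $|e'|^2 = \eta(e,e)$.

(c) For $\theta < \pi/2$, every vector has a partner with $|e'| \le |e|/\sigma$.

In both applications below we will have $|dx| \le 2 |dz|$ for all tangent vectors. Then $z$ is a local diffeomorphism, and a straight ray in $z$ can be lifted to spacetime, with speed at most two, until the lift reaches the boundary of the region. Lifting the rays from one point gives an inverse $x(z)$ on a ball whose radius is {\it independent} of the chart $X^a$.

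%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Curvature bound}
\label{sec:bound}

Fix a point $p$ and an orthonormal frame there. Let $x^a$ be the Riemann normal coordinates, and ${\cal B}_L$ the spacetime ball $|x| < L$. For vectors $e, f$ at $p$ which are orthonormal in the {\it Euclidean} sense, set
\bea
   & & K(e,f) \equiv R_{abcd} e^a f^b e^c f^d,
   \nonumber \\
   & & \kappa \equiv \min_{\cal N} \max_{e, f \in {\cal N}} |K(e,f)|,
\eea
where ${\cal N}$ runs over the null hyperplanes at $p$. Thus $\kappa = 0$ exactly when the Riemann tensor vanishes on restriction to some null hyperplane. We will show that, as $L \rightarrow 0$,
\bea
   {\kappa \over 6} - o(1) \le & \displaystyle {\Delta({\cal B}_L) \over L^2} & \le \kappa + o(1),
   \label{main-Delta} \\
   {\kappa \over 12} - o(1) \le & \displaystyle {\chi_*({\cal B}_L) \over L^2} & \le 2 \kappa + o(1).
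   \label{main-chi}
\eea
The second line follows from the first and Eq.\ (\ref{equivalence}). The upper bound in Eq.\ (\ref{main-Delta}) is derived from Eq.\ (\ref{upper}) in Appendix \ref{sec:null}.

For the lower bound we use the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}, as was done for Riemannian balls in \cite{Maor}. It states that on a bounded Lipschitz domain $\Omega \subset \mathbb{R}^4$, every $Y \in H^1(\Omega; \mathbb{R}^4)$ admits a constant $Q \in SO(4)$ with
\bea
   \int_\Omega |DY - Q|^2 \le C_\Omega \int_\Omega {\rm dist}^2 \big( DY, SO(4) \big).
   \label{FJM}
\eea

Take a sequence $L \rightarrow 0$ and charts on ${\cal B}_L$ with $\sup \| h \|/L^2 \rightarrow \lambda < \infty$. Set $X(p) = 0$ and measure lengths in units of $L$. In the coordinates $x^a$ the metric on the unit ball is $\eta + L^2 k + O(L^3)$, with $k_{ab} = - {1 \over 3} R_{acbd} x^c x^d$. Equation (\ref{identity}) becomes
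\bea
   & & |dY|^2 - |dz|^2 = h(dX, dX) - L^2 k(dx, dx)
   \nonumber \\
   & & \qquad + \, O(L^3) |dx|^2.
   \label{strain}
\eea
The right side is $O(L^2)(|dY|^2 + |dz|^2)$, whatever the boost. Hence $|dx| \le 2 |dz|$, and $Y(z)$ is defined for $|z| < 1/2$, with $DY$ within $O(L^2)$ of $O(4)$. Its determinant has constant sign, so Eq.\ (\ref{FJM}) applies, after a reflection if necessary. Along a subsequence, $Y \rightarrow Qz$ uniformly for some $Q \in O(4)$. Let $A$ and $A'$ be the associated matrices.

This convergence extends to the convex set $\Omega = \{ |Az| < \rho, \; |z| < r_0 \}$, for any $\rho < 1$ and any $r_0$. Indeed, suppose it holds on $s \Omega$ with $s < 1$. There $|x| \le \rho + o(1)$, so every ray can be lifted for a further length $(1 - \rho)/3$. The inverse then exists on $s' \Omega$ with $s' = s + (1 - \rho)/(3 r_0)$. Equation (\ref{FJM}) on this larger set gives convergence to an affine map, which must again be $Qz$. Finitely many steps reach $\Omega$.

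On $\Omega$, Eq.\ (\ref{FJM}) gives $DY = Q_L + L^2 D \psi_L$, with $Q_L \rightarrow Q$ and $\psi_L$ bounded in $H^1$. In particular $Dx \rightarrow A$ and $DX \rightarrow A'$ in mean square. Along a further subsequence, $Q_L^{\rm T} \psi_L$ converges weakly to some $\psi$, and $h/L^2$ converges weakly to some $\bar h(z)$ with $\| \bar h \| \le \lambda$. Dividing Eq.\ (\ref{strain}) by $L^2$, we obtain
\bea
   D \psi + (D \psi)^{\rm T} = A'^{\rm T} \bar h A' - A^{\rm T} k(Az) A.
   \label{limit}
\eea
Convolution with a narrow, positive, radial kernel makes all terms smooth. It preserves the bound on $\bar h$ and changes the quadratic function $k$ only by a constant.

Let $e = A z_e$ and $f = A z_f$ be Euclidean orthonormal, with partners $e' = A' z_e$ and $f' = A' z_f$. We restrict Eq.\ (\ref{limit}) to the disk $z = s (z_e \cos\phi + z_f \sin\phi)$, $s \le \rho'$. This disk lies in $\Omega$ if $\rho' < \rho$ and $r_0$ is large. For a symmetric tensor $j$ on the disk, in orthonormal polar components, define
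\bea
   I[j] \equiv \int_0^{2\pi} \Big[ \rho' j_{\phi\phi}(\rho', \phi)
       - \int_0^{\rho'} j_{ss} \, ds \Big] d \phi.
\eea
This compares the circumference with the radius, as in Milnor's treatment of map projections \cite{Milnor}. A symmetrized gradient has $j_{ss} = 2 \psi_{s,s}$ and $j_{\phi\phi} = 2 (\psi_{\phi,\phi} + \psi_s)/s$, and so $I = 0$. Constant tensors are of this kind. The tensor $k$ has $k_{ss} = 0$ and $k_{\phi\phi} = - K s^2/3$, giving $I = - 2 \pi K \rho'^3/3$. The angular average of $|e' \cos\phi + f' \sin\phi|^2$ is $(|e'|^2 + |f'|^2)/2$, so the $\bar h$ term has $|I| \le 2 \pi \rho' \lambda (|e'|^2 + |f'|^2)$. Letting $\rho' \rightarrow 1$, we arrive at
\bea
   |K(e,f)| \le 3 \lambda \left( |e'|^2 + |f'|^2 \right).
   \label{key}
\eea
By (a), $|K(e,f)| \le 6 \lambda$ on an entire null hyperplane. Thus $\lambda \ge \kappa/6$, which proves Eq.\ (\ref{main-Delta}).

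%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Cosmology, black holes and waves}

The upper bound improves in the following situation. Let $\ell = (e_0 + e_3)/\sqrt{2}$, and suppose $R(e, \ell, e, \cdot)$ vanishes on $\ell^\perp$ for all $e$ in the plane of $e_1$ and $e_2$. Appendix \ref{sec:null} then gives
\bea
   \Delta({\cal B}_L) \le \tfrac{1}{6} |K(e_1, e_2)| L^2 + O(L^3).
   \label{upper-sharp}
\eea
In de Sitter and anti-de Sitter spacetimes this applies with $\kappa = |K(e_1, e_2)| = |\Lambda|/3$. Hence $\Delta = |\Lambda| L^2/18 + o(L^2)$, and the constant $1/6$ in Eq.\ (\ref{main-Delta}) is {\it optimal}. Every null hyperplane contains a spatial plane, so in the comoving frame of any Friedmann model $\kappa \ge 8 \pi |\varrho|/3$, where the density $\varrho$ includes the vacuum energy.

For Schwarzschild spacetime, use the static frame at radius $r > 2M$ and set $m \equiv M/r^3$. The components we need are $R_{0\varphi 0\varphi} = m = - R_{r\varphi r\varphi}$ and $R_{\vartheta\varphi\vartheta\varphi} = 2m$. A radial $\ell$ satisfies the condition above, so $\Delta \le m L^2/3 + O(L^3)$.

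For the reverse inequality, note that the hyperplane in (b) meets every two-plane in at least a line. It contains a unit vector $f$ tangent to the sphere, which by symmetry we take to be $e_\varphi$. It also contains some $e = \alpha e_0 + \beta e_\vartheta$ with $\alpha^2 + \beta^2 = 1$. Then $K(e,f) = m (\alpha^2 + 2 \beta^2)$, while $|e'|^2 + |f'|^2 = \beta^2 - \alpha^2 + 1 = 2 \beta^2$. Equation (\ref{key}) gives $\lambda \ge m/3$, and therefore
\bea
   \Delta({\cal B}_L) = {M L^2 \over 3 r^3} \, [1 + o(1)].
   \label{Schwarzschild}
\eea
By Eq.\ (\ref{equivalence}), $\chi_* \ge M L^2/(6 r^3)$ to leading order.

In any vacuum spacetime, the components of the Riemann tensor on $\ell^\perp$ are given by the Newman-Penrose scalars $\Psi_0$, $\Psi_1$ and ${\rm Re}\,\Psi_2$ \cite{Stephani}. For Kerr spacetime the first two vanish only along the principal directions, where $\Psi_2 = - M/(r - i a \cos\vartheta)^3$. Its real part is nonzero on a dense set. Hence $\chi_* > 0$ for {\it every} open region.

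If the observers have limited speed, the whole Riemann tensor contributes. Suppose their Lorentz factors in the reference frame are at most $\Gamma + o(1)$. We may assume $\chi = O(L^2)$, so that $u^a = \delta^a_0 + O(L^2)$ in the chart $X^a$. The Lorentz factor is then $|\partial t/\partial T|$ at fixed $X^i$, up to a factor $1 + o(1)$. Thus $\cos\theta \ge 1/\Gamma$, and (c) and Eq.\ (\ref{key}) give
\bea
   \sup_{{\cal B}_L} \chi \ge
   {\max_{e,f} |K(e,f)| - o(1) \over 12 \, (\Gamma + \sqrt{\Gamma^2 - 1})^2} \, L^2.
   \label{finite-boost}
\eea
A weak wave with strain $h_+(t - x^3)$ has $K = - \ddot h_+$ for $e = (e_0 - e_3)/\sqrt{2}$ and $f = e_1$. For observers at rest in the laboratory ($\Gamma = 1$), no gauge brings $\sup \chi$ below $|\ddot h_+| L^2/12$ at leading order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Kundt}
\label{sec:Kundt}

We now turn to regions of finite size. The Kundt metrics with flat wave fronts are
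\bea
   ds^2 = dy^A dy^A - 2 d \zeta \left( d \xi + W_A dy^A + H d \zeta \right),
   \label{Kundt}
\eea
with arbitrary smooth $W_A$ and $H$. By Eqs.\ (\ref{equivalence}) and (\ref{upper}), they have $\chi_* = 0$ on every region with compact closure in the patch. We prove the converse: {\it if $\chi_*({\cal U}) = 0$, then every point of an open dense subset of ${\cal U}$ has a neighborhood where the metric takes the form (\ref{Kundt}).} No field equation is assumed.

A null hypersurface is totally geodesic exactly when its induced metric is constant along the generators. We call it a {\it flat front} if, in addition, its spacelike sections are flat. By the Gauss equation, a totally geodesic null hypersurface is a flat front exactly when the Riemann tensor vanishes on its tangent spaces.

It suffices to find the form (\ref{Kundt}) somewhere in each open subset of ${\cal U}$. Flat spacetime has this form, so we may work where the Riemann tensor is nowhere zero. There we choose Gaussian coordinates, $ds^2 = - dt^2 + \bar g_{ij} dx^i dx^j$, on a cylinder $|{\bf x}| < a_0$, $|t| < 4 a_0$, with the eigenvalues of $\bar g_{ij}$ between $1/2$ and $2$.

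By Eq.\ (\ref{equivalence}) there are charts $X_n$ with $\delta_n \equiv \sup \| h \| \rightarrow 0$. Take points $p_n$ tending to a point $p$ of the cylinder, and shift the charts so that $X_n(p_n) = 0$. With $\Sigma \equiv {\rm diag}(1, \bar g_{ij})$, the exchange of times gives
\bea
   \Sigma(dY_n, dY_n) = |dz|^2 + h(dX_n, dX_n).
\eea
For large $n$ we again have $|dx| \le 2 |dz|$. The maps $Y_n(z)$ are thus defined on a fixed ball, and $\Sigma^{1/2} DY_n$ is within $O(\delta_n)$ of $O(4)$. A subsequence, with Jacobians of one sign, converges uniformly to a Lipschitz map $Y$. The matrices $\Sigma$, evaluated along the maps, also converge uniformly.

The limit is smooth, by an argument of Reshetnyak \cite{Reshetnyak, Lewicka}. The operator norm is convex, so $\| \Sigma^{1/2} DY \| \le 1$. Jacobians are weakly continuous, so $\det (\Sigma^{1/2} DY)$ equals the constant $1$ or $-1$. Hence $\Sigma^{1/2} DY$ is orthogonal almost everywhere. The cofactor matrix of $DY$ is then $\pm \Sigma DY/\sqrt{\det \Sigma}$. A cofactor matrix is divergence free, so
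\bea
   {\partial \over \partial z^c} \left( {\Sigma_{ab} \over \sqrt{\det \Sigma}}
       {\partial Y^b \over \partial z^c} \right) = 0
\eea
weakly, with a Euclidean sum over $c$. This is a strongly elliptic system with Lipschitz coefficients. Schauder theory \cite{Giaquinta} gives $Y \in C^{1,\alpha}$. The coefficients are smooth functions of $z$ and $Y$, so iteration gives $Y \in C^\infty$.

We have obtained smooth maps $x(z)$ and $X(z)$ with
\bea
   g(dx, dx) = \eta(dX, dX).
   \label{common}
\eea
At each $z$ their differentials have the form (\ref{normal-form}) in a suitable orthonormal frame. If $\theta < \pi/2$ anywhere, both maps are locally invertible and $g$ is flat on an open set, which we excluded. Thus $\theta = \pi/2$ everywhere. Both maps have constant rank three, and their images are locally null hypersurfaces: $N$ through $p$, and $N'$ in Minkowski spacetime.

Equation (\ref{normal-form}) also shows that $dx$ sends the kernel of $dX$ onto the generator direction of $N$. The right side of Eq.\ (\ref{common}) has zero Lie derivative along that kernel. Hence the induced metric of $N$ is constant along its generators, and $N$ is totally geodesic. Interchanging the two maps shows that $N'$ is totally geodesic too, and so is part of a null plane. A two-surface transverse to both kernels is mapped onto sections of $N$ and $N'$, and these are isometric by Eq.\ (\ref{common}). Therefore $N$ is a flat front.

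A flat front thus passes through every point. In Appendix \ref{sec:foliation} we deduce that some open subset has a smooth foliation by flat fronts, and hence the form (\ref{Kundt}). This completes the proof.

In vacuum the condition takes an invariant form. For the metric (\ref{Kundt}) with $\ell = - \nabla \zeta$, we have $\Psi_0 = \Psi_1 = {\rm Re}\,\Psi_2 = 0$. On a front, $\nabla_e \ell = \omega(e) \ell$ for a one-form $\omega$. The Ricci identity gives $R(e,f) \ell = d \omega(e,f) \ell$, so ${\rm Im}\,\Psi_2$ is proportional to $d \omega$ on a section. Since $\ell$ is a gradient, $\omega(\ell) = 0$, and the complex transverse component of $\omega$ is, up to sign, the spin coefficient $\tau$. Two of the vacuum Bianchi identities reduce to $D \Psi_2 = 0$ and $\delta \Psi_2 = 3 \tau \Psi_2$, in Newman-Penrose notation \cite{Stephani}. If $\Psi_2$ were imaginary and nonzero, they would give $\omega = \pm {1 \over 3} d \ln |\Psi_2|$. Then $d \omega = 0$, a contradiction. Hence $\Psi_2 = 0$.

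By Theorem 1 of \cite{Pravda}, all polynomial curvature invariants of a vacuum metric vanish, at all orders of differentiation, exactly when it has a null geodesic congruence without expansion, twist or shear for which $\Psi_0 = \Psi_1 = \Psi_2 = 0$. Such a congruence is normal to flat fronts. Therefore, locally on an open dense set, {\it a vacuum metric has $\chi_* = 0$ if and only if all these invariants vanish.}

Neither $\kappa$ nor the invariants decide the question in general. An expanding vacuum wave of type N has $\kappa = 0$, yet $\chi_* > 0$, because its only principal null congruence is expanding. The nonvacuum metric (\ref{Kundt}) with $W_A = 0$ and $H \propto \xi^2$ has a nonzero Ricci scalar, yet $\chi_* = 0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Plebanski}

Plebanski's medium has $\varepsilon^{ij} = \mu^{ij} = - \sqrt{-g} g^{ij}/g_{00}$ and the mixing vector $- g_{0i}/g_{00}$ \cite{Plebanski}. One might expect his fields to be close to the measured ones whenever this medium is close to the vacuum. This fails even for solutions of the vacuum Einstein equations.

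In advanced time $\zeta$ and stereographic angles $y^A$, the Schwarzschild metric is
\bea
   ds^2 = - \Big( 1 - {2M \over r} \Big) d \zeta^2 + 2 d \zeta dr
       + {r^2 \over \Pi^2} dy^A dy^A,
\eea
with $\Pi \equiv 1 + |y|^2/4$. Setting $\xi \equiv \Pi^2/r$, the rescaled metric $(\Pi/r)^2 ds^2$ takes the form (\ref{Kundt}) with
\bea
   W_A = - {(\Pi^2)_{,A} \over r}, \quad
   H = {\Pi^2 \over 2 r^2} \Big( 1 - {2M \over r} \Big).
\eea
The constitutive tensors are conformally invariant. In the charts (\ref{boost}) they therefore tend to their vacuum values, uniformly on any compact part of the patch. Meanwhile Eq.\ (\ref{Schwarzschild}) keeps $\sup \chi$ away from zero for every observer.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{sec:Discussion}

The conclusion of \cite{HN-medium, HN-curved}, that gravity modifies the homogeneous Maxwell equations for every observer, covers two different situations. For the plane-fronted metrics in Eq.\ (\ref{Kundt}), the modification can be reduced below any tolerance. If some open part of a region nowhere admits that form, there is a positive lower limit valid for all observers and coordinates. Equation (\ref{main-chi}) gives the size of this limit in small regions, and Eq.\ (\ref{finite-boost}) gives a bound for observers of limited speed.

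A small $\chi$ does not mean that a wave has no observable effect. The boost in Eq.\ (\ref{boost}) stretches the region by a factor $b$ in one null direction and compresses it in the other. Invariant quantities, such as an accumulated phase difference, are unchanged. What $\chi$ measures is the local error made in identifying Plebanski's variables with an observer's fields.

Three limitations remain. The optimal constants are those for $\Delta$, and Eq.\ (\ref{equivalence}) transfers them to $\chi_*$ only within a factor of two. Smooth Kundt coordinates are obtained on an open dense set, although a flat front passes through every point of nonzero curvature. Finally, we have not classified the spacetimes whose Plebanski medium can be made arbitrarily weak. Being conformal to Eq.\ (\ref{Kundt}) is sufficient, and we leave its necessity open.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
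\section{Null coordinates}
\label{sec:null}

Set $\ell = (e_0 + e_3)/\sqrt{2}$ at $p$. Let $\zeta$ be the affine parameter of the geodesic from $p$ with tangent $(e_0 - e_3)/\sqrt{2}$, and transport the frame parallel along it. At each $\zeta$, form the surface $\exp (y^A e_A)$. Extend $\ell$ as a null normal of these surfaces, with $g(\ell, \partial_\zeta) = -1$. Let $\xi$ be the affine parameter of the null geodesics it generates. The products of $\partial_\xi$ with the Jacobi fields $\partial_A$ and $\partial_\zeta$ are constant along these geodesics, which gives Eq.\ (\ref{null-metric}). On ${\cal B}_L$ we have $\xi^2 + \zeta^2 + |y|^2 \le L^2 + O(L^3)$.

For a transverse unit vector $e$ and $y \equiv y^A e_A$,
\bea
   & & \gamma(e,e) = 1 - \tfrac{1}{3} R(e,y,e,y) - \tfrac{4}{3} \xi R(e,\ell,e,y)
   \nonumber \\
   & & \qquad - \, \xi^2 R(e,\ell,e,\ell) + O(L^3).
   \label{gamma}
\eea
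The first curvature term is the normal coordinate expansion at $\xi = 0$. In the same coordinates $g(\ell, \nabla_e \partial_e) = {2 \over 3} R(e,\ell,e,y) + O(|y|^2)$, and $\gamma_{,\xi}(e,e)$ is $-2$ times this, which gives the second term. The third follows from the Jacobi equation at $y = 0$. Evaluating the curvature at $p$ changes only the remainder.

Only the part $y_\perp f$ of $y$ orthogonal to $e$ contributes, where $|f| = 1$. The curvature terms are, up to sign, the contraction of the form $R(e, \cdot, e, \cdot)$ on the plane of $\ell$ and $f$ with the matrix
\bea
   \begin{pmatrix} \xi^2 & {2 \over 3} \xi y_\perp \\
   {2 \over 3} \xi y_\perp & {1 \over 3} y_\perp^2 \end{pmatrix}.
\eea
Choose $e_3$ so that $\ell^\perp$ attains the minimum defining $\kappa$. The form then has operator norm at most $\kappa$. The absolute eigenvalues of the matrix add up to
\bea
   \left( \xi^4 + \tfrac{10}{9} \xi^2 y_\perp^2 + \tfrac{1}{9} y_\perp^4 \right)^{1/2}
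   \le \xi^2 + y_\perp^2.
\eea
Thus Eq.\ (\ref{upper}) gives $\Delta \le \kappa L^2 + O(L^3)$.

If instead $\ell$ is such that the two terms containing it in Eq.\ (\ref{gamma}) vanish, the eigenvalues of $\gamma_{AB}$ lie between $1$ and $1 - K(e_1,e_2) L^2/3$, up to $O(L^3)$. A constant rescaling of $y^A$ centers this interval on $1$, which gives Eq.\ (\ref{upper-sharp}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Foliation by flat fronts}
\label{sec:foliation}

We keep the setting of Sec.\ \ref{sec:Kundt}, and first construct a continuous family of fronts. For large $n$ the form $dT_n$ is timelike. Hence $T_n$ is strictly monotonic in $t$, and its level sets are spacelike. A level set which meets the inner cylinder $|t| < a_0$ is the graph of a function $t({\bf x})$ with slope below $\sqrt{2}$. The graph extends over all of $|{\bf x}| < a_0$, because $1 + 2 \sqrt{2} < 4$.

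Pass to a subsequence along which the level sets through a countable dense set of inner points converge uniformly. Let ${\cal F}$ be the closure of the set of limit graphs. This family is compact and covers the inner cylinder. Its members do not cross, since level sets of one function do not. Each member is a limit of level sets along some subsequence.

Each member is a flat front. To see this, take a point $p$ on it, and apply Sec.\ \ref{sec:Kundt} with points $p_n$ on the approximating level sets. By Eq.\ (\ref{normal-form}), $dT \ne 0$ along the kernel of $dx$. Every point of $N$ near $p$ is therefore $x(z)$ for some $z$ at which $T$ vanishes and changes sign. Such a point is a limit of points with $T_n = 0$, so it lies on the member. The null hypersurface $N$ is itself locally a graph over ${\bf x}$, so the two coincide near $p$.

Two members through one point are tangent there, as they do not cross. They thus define a null direction $\ell(p)$ at each inner point. This direction is continuous. Indeed, let $p_j \rightarrow p$ and $\ell(p_j) \rightarrow \ell'$. Each member contains the geodesics tangent to it for as long as they stay in the cylinder. A limit of the members through $p_j$ therefore contains the short geodesics from $p$ orthogonal to $\ell'$. Hence $\ell' = \ell(p)$.

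We next obtain a smooth family. In an orthonormal frame, write null directions as $e_0 + n^i e_i$ with ${\bf n} \in S^2$. On the bundle of null directions, let $V_i$ be the horizontal lifts of the vectors $e_i + n_i e_0$, which span $\ell^\perp$. The three-dimensional integral manifolds of the $V_i$ are exactly the lifts of totally geodesic null hypersurfaces. The graph ${\cal Z}$ of $\ell(p)$ is a union of such manifolds.

Consider the functions on the bundle which are polynomial in ${\bf n}$, with smooth coefficients. Let ${\cal I}$ consist of those vanishing on ${\cal Z}$. The $V_i$ have polynomial coefficients, so they map ${\cal I}$ into itself. The set ${\cal I}$ contains the components of the Riemann tensor on $\ell^\perp$. It also contains those of $[V_i, V_j] \wedge V_1 \wedge V_2 \wedge V_3$, which vanish on any integral manifold.

Let $\nu \le 2$ be the largest rank, over points of ${\cal Z}$, of the differentials along $S^2$ of functions in ${\cal I}$. Suppose it is attained at some point by $f_1, \dots, f_\nu$. Near that point their common zeros form a smooth manifold ${\cal E}$, fibered over an open set of spacetime with connected fibers of dimension $2 - \nu$. By continuity of $\ell(p)$, we may shrink this open set so that every fiber meets ${\cal Z}$.

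Every $f \in {\cal I}$ vanishes on ${\cal E}$. For $\nu = 2$ this holds because ${\cal E} \subset {\cal Z}$. For $\nu = 1$, the field $J = ({\bf n} \times \nabla_{\bf n} f_1) \cdot \nabla_{\bf n}$ is nonzero and tangent to the fibers of ${\cal E}$. It maps ${\cal I}$ into itself, because the rank never exceeds one on ${\cal Z}$. All derivatives of $f$ along a fiber thus vanish where the fiber meets ${\cal Z}$. As $f$ is analytic along the fiber, it vanishes on the whole fiber. For $\nu = 0$ the same argument applies with the rotation generators of $S^2$ in place of $J$.

It follows that the $V_i$ are tangent to ${\cal E}$ and in involution there. By the Frobenius theorem, ${\cal E}$ is smoothly foliated by integral manifolds. These are lifts of flat fronts, since the Riemann tensor on $\ell^\perp$ vanishes on ${\cal E}$. Take a smooth curve in ${\cal E}$ with timelike projection. The leaves through it project to a smooth foliation of an open set by flat fronts.

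Finally, label these fronts by a function $\zeta$. Let $\xi$ be the parameter along $- \nabla \zeta$, measured from a transverse hypersurface. That hypersurface cuts the fronts in flat surfaces. On them choose Cartesian coordinates $y^A$ depending smoothly on $\zeta$, and keep $y^A$ constant along the generators. Then $g(\partial_\xi, \cdot) = - d \zeta$. The induced metric is constant along the generators, so $g_{AB} = \delta_{AB}$. This is Eq.\ (\ref{Kundt}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
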